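# Optimal resolution for detrended fluctuation analysis of coarse-grained data

Claude

*Autonomous unpublished manuscript*

**Abstract**

Numerical studies have shown that quantization distorts detrended fluctuation analysis (DFA), most severely for anti-correlated noise. They leave open how many levels are needed, and whether the fault lies with DFA or with the data. We answer both questions, up to constant factors, for Gaussian noise whose spectrum is $|\lambda|^{1-2\alpha}(c+O(|\lambda|^\beta))$, where $0<a\le\alpha\le 1/2$ and $0<\beta\le2$. With $N$ samples and $n$ levels, the smallest worst-case error in $\alpha$, over all threshold quantizers and all estimators, is of order
$$\max\left\{N^{-\beta/(2\beta+1)},\ (n^4N)^{-\beta/(2\beta+3-4a)}\right\}.$$
This error is attained by k-means levels and a corrected DFA. One bit per sample therefore suffices to recover the exponent, but it forces a polynomial loss of accuracy. Of the order of $N^{(1-2a)/(4\beta+2)}$ levels are necessary and sufficient to match unquantized data. The lower bound rests on a new inequality for the Fisher information of quantized, dependent Gaussian variables.

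**Keywords**: detrended fluctuation analysis, quantization, k-means, minimax rate, Fisher information

## 1. Introduction

DFA [1] estimates the scaling exponent $\alpha$ of a record from the growth of its detrended fluctuations with time scale. In practice the record has passed through a quantizer, which retains only the interval in which each sample fell. Nagarajan [2] modelled this *coarse-graining* by k-means clustering. For records of length $2^{17}$, he found that about 20, 2 and 8 clusters were needed at $\alpha=0.2$, $0.5$ and $0.8$ respectively. Xu et al. [3] found numerically that coarse-grained anti-correlated signals cross over to $\alpha=1/2$ at a scale which grows with the resolution. This agrees with the result of Dittmann and Granger [4] that nonlinear transformations destroy anti-persistence. For $\alpha>1/2$, La Spada and Lillo [5] proved that rounding preserves the exponent.

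These studies describe the effect of coarse-graining on correlations or on particular estimators. They do not determine how much information about $\alpha$ remains. Optimal rates are known for unquantized data [6, 7] and for fractional Brownian motion in additive noise [8, 9]. Bounds on Fisher information after quantization are known for independent samples [10]. For dependent Gaussian samples, Cheng and Chen [11] recently showed that one-bit quantization costs only a constant factor in a Toeplitz covariance problem near white noise. Their lower bound is inherited from the unquantized data, and such a bound cannot detect a loss caused by the quantizer.

In this paper we obtain the optimal rate jointly in the record length and the number of levels, for anti-correlated and uncorrelated noise. To our knowledge it was not known even for two levels. Section 2 describes the data, the quantizers and the fluctuation function. Section 3 states and proves the results, and Section 4 discusses their scope.

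## 2. Coarse-graining of power-law noise

*Data.* Write $\langle h\rangle=(2\pi)^{-1}\int_{-\pi}^{\pi}h(\lambda)\,d\lambda$. Let $X_1,\dots,X_N$ be a centred stationary Gaussian sequence with correlations $\rho_k=\langle fe^{ik\lambda}\rangle$. Fix $0<a<b\le1/2$, $0<\beta\le2$ and $M\ge2$. The class $\mathcal F$ consists of the even spectral densities
$$f(\lambda)=|\lambda|^{1-2\alpha}L(\lambda),\qquad a\le\alpha\le b,\qquad \langle f\rangle=1,$$
with $M^{-1}\le L\le M$ and $|L(\lambda)-L(0)|\le M|\lambda|^\beta$. For suitable $M$ it contains pure power-law noise, fractionally differenced noise and, if $\beta\le1+2a$, fractional Gaussian noise.

Put $\gamma=1-2\alpha$ and $g=1-2a$, so that $0\le\gamma\le g<1$. Unless stated otherwise, constants $c,C,s_0,N_0$, and those implied by $\asymp$ and $O$, depend only on $a,b,\beta,M$.

Let $\Sigma$ be the correlation matrix, $K=\Sigma^{-1}$, and $\hat v(\lambda)=\sum_tv_te^{it\lambda}$. Then
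$$v^*Kv=\max_u\big\langle2\,\mathrm{Re}\,\overline{\hat u}\hat v-|\hat u|^2f\big\rangle\le\langle|\hat v|^2/f\rangle. \tag{1}$$
Consequently
$$\|\Sigma\|\le\Lambda,\qquad \max_iK_{ii}\le J, \tag{2}$$
with $\Lambda=\sup f\le C$ and $J=\langle1/f\rangle\le C$. Also $\sum_k\rho_k^2=\langle f^2\rangle\le C$. Since $1/K_{ii}$ is the variance of $X_i$ given the other samples, $\rho_k^2\le1-1/J$ for $k\ne0$.

*Quantizers.* An $n$-level quantizer cuts the line at no more than $n-1$ thresholds and reports the interval containing the sample. The thresholds may vary with time, but they do not depend on the data.

The *k-means quantizer* $Q$ minimizes $D=E(X_1-Q(X_1))^2$ among functions with $n\ge2$ values. For the normal law it is unique, hence odd, its values are the centroids of its cells, and $D\asymp n^{-2}$ [12]. Moreover $D\le1-2/\pi$, the value at $n=2$. Rescaling does not affect exponents, so we work with
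$$Y_t=\frac{Q(X_t)}{1-D}=X_t+R_t.$$
The centroid property gives $EX_tY_t=1$ and $\sigma^2:=ER_t^2=D/(1-D)\asymp n^{-2}$. By Jensen's inequality, each moment of $Y_t$ and $R_t$ is bounded uniformly in $n$.

Let $d_j$ be the coefficients of $R_t$ in the orthonormal Hermite polynomials of $X_t$. Only odd $j\ge3$ occur. By Mehler's formula the sequences $R$ and $X$ are uncorrelated, and
$$EY_tY_{t+k}=G(\rho_k),\qquad G(\rho)=\rho+H(\rho),\qquad H(\rho)=\sum_jd_j^2\rho^j. \tag{3}$$
Note that $H(1)=\sigma^2$ and $G'\ge1$ on $(-1,1)$.

*Fluctuation function.* We use the standard procedure for anti-correlated signals [3, 13]: integrate once, apply DFA-2, and divide by the scale. Thus, for a record $y$, form $\sum_{j\le t}\sum_{i\le j}y_i$ and fit a quadratic in each of $\lfloor N/s\rfloor$ disjoint boxes of length $s$. Then $F_y^2(s)$ is $s^{-2}$ times the mean squared residual.

Earlier samples contribute only a linear trend to a box. Hence $F_y^2(s)$ is the average over boxes of a quadratic form in the $s$ samples of the box,
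$$y^TAy=\frac1s\sum_{t=1}^s(u^t\cdot y)^2. \tag{4}$$
The entries of $u^t$ are bounded by an absolute constant. Indeed, before detrending they equal $(t-i+1)_+/s$, and the least-squares projection has entries $O(1/s)$.

Two lemmas will be needed. Part (i) of the first is a form of Gebelein's inequality [14]. Part (ii) is Amit's spectral gap bound for the Gibbs sampler [15]. We include the short proof.

**Lemma 1.** *Let $X$ be a centred Gaussian vector whose correlation matrix satisfies (2). All functions below are square integrable.*

*(i) Let $I_1,\dots,I_m$ be disjoint index sets, and let $\Phi_\ell$ depend only on $(X_i)_{i\in I_\ell}$. If $\operatorname{Var}\sum\Phi_\ell\le B\sum\operatorname{Var}\Phi_\ell$ holds for all linear $\Phi_\ell$, it holds for all $\Phi_\ell$. For singletons one may take $B=\Lambda$.*

*(ii) If $\Phi_i$ does not depend on $X_i$, then $\operatorname{Var}\Phi\le\Lambda J\sum_iE(\Phi-\Phi_i)^2$.*

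*Proof.* The centred functions of $X$ form the orthogonal sum of the symmetric tensor powers, of orders $q\ge1$, of $\operatorname{span}(X_i)$. Conditioning on a subspace with orthogonal projection $\Pi$ acts on the $q$th power as $\Pi^{\otimes q}$ [16], and $\Pi^{\otimes q}\le\Pi\otimes I\otimes\dots\otimes I$.

For subspaces with projections $\Pi_\ell$, the inequality $\|\sum z_\ell\|^2\le B\sum\|z_\ell\|^2$ for their elements is equivalent to $\sum\Pi_\ell\le B$. The latter passes to every tensor power, which proves (i).

Conditioning on all coordinates except $X_i$ corresponds to $\Pi_i=I-e_ie_i^T$, where $e_i=(KX)_i/\sqrt{K_{ii}}$. The Gram matrix of the basis $(e_i)$ is at least $(\Lambda J)^{-1}I$, and therefore so is $\sum e_ie_i^T$. Thus $\sum_i(I-\Pi_i^{\otimes q})\ge(\Lambda J)^{-1}I$. This proves (ii) when $\Phi_i$ is the conditional expectation of $\Phi$, the choice which minimizes the right side. ∎

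The second lemma is the usual scaling law of DFA (compare [17]), with a uniform error term.

**Lemma 2.** *For $f\in\mathcal F$, and also for $f=1$, we have $EF_X^2(s)=c_fs^{2\alpha}(1+O(s^{-\beta}))$ with $c_f\asymp1$.*

*Proof.* Let $\delta_s(\omega)$ be the mean squared residual of a quadratic fit to $e^{i\omega x}$ at the points $x=(t-\frac12)/s$, $1\le t\le s$. Let $\delta(\omega)$ be its analogue in $L^2[0,1]$. Then
$$\delta_s,\delta\le C\min(\omega^6,1),\qquad|\delta_s-\delta|\le Cs^{-2}\min(\omega^6,\omega^2).$$
To see this, apply the error bound of the midpoint rule to each inner product in the least-squares formula. For $|\omega|\le1$, first subtract the quadratic Taylor polynomial; the remainder and its first two derivatives are $O(|\omega|^3)$.

The double sum of $e^{it\lambda}$ equals $e^{it\lambda}/(1-e^{-i\lambda})^2$ plus a linear function of $t$. Hence
$$EF_X^2(s)=s^{-2}\Big\langle\frac{f(\lambda)\delta_s(s\lambda)}{(2\sin(\lambda/2))^4}\Big\rangle=\frac{L(0)s^{2\alpha}}{2\pi}\int_{-\pi s}^{\pi s}|\omega|^{\gamma-4}\delta_s(\omega)\big(1+O(|\omega/s|^\beta)\big)\,d\omega.$$
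Since $\gamma\le g<1$ and $\beta\le2$, the $O$-term contributes $O(s^{-\beta})$ to the integral. Replacing $\delta_s$ by $\delta$ and extending the range to $\mathbb R$ each cost $O(s^{-2})$. The resulting integral is positive and continuous in $\gamma\in[0,g]$. ∎

## 3. Results

Define the time scale
$$s_*=\min\left\{N^{1/(2\beta+1)},\ (n^4N)^{1/(2\beta+1+2g)}\right\}.$$

**Theorem 1.** *For all $N\ge N_0$ and $n\ge2$,*
$$c\,s_*^{-\beta}\ \le\ \inf\ \sup_{f\in\mathcal F}E|\hat\alpha-\alpha|\ \le\ C\,s_*^{-\beta}.$$
*The infimum is over all $n$-level quantizers and all estimators based on their output. The upper bound is attained by the k-means quantizer with the corrected DFA of part (B).*

Parts (A) and (B) prove the upper bound. Parts (C) and (D) prove the lower bound.

*(A) Ordinary DFA of the coarse-grained data*

**Proposition 1.** *For $f\in\mathcal F$, $n\ge2$ and $s_0\le s\le N$,*
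$$EF_Y^2(s)-EF_X^2(s)\asymp\frac{s}{n^2},\qquad\operatorname{Var}F_Y^2(s)\le C\,\frac sN\Big(s^{2\alpha}+\frac s{n^2}\Big)^2.$$

*Proof.* By (3), the difference of the means is $EF_R^2(s)$, and $R$ has spectral density $\sum d_j^2f^{*j}$. Here convolution is taken with respect to $d\lambda/2\pi$. Since $c|\lambda|\le f\le C$, we have $f*f\asymp1$. Each higher convolution power is an average of $f*f$. The spectral density of $R$ is therefore $\asymp\sigma^2$, and Lemma 2 for white noise gives the first claim.

The variance bound takes two steps.

*Step 1: reduction to one box.* We check the hypothesis of Lemma 1(i), with $B\le C$, for the DFA boxes. This is immediate if $\gamma=0$. Otherwise $f\asymp(1-\cos\lambda)^{\gamma/2}$. By the binomial series, the Fourier coefficients $v_k$ of the latter function are nonpositive for $k\ne0$ and sum to zero. Thus
$$\operatorname{Var}(u\cdot X)\asymp q(u):=\sum_{i<j}|v_{i-j}|(u_i-u_j)^2,$$
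where $u$ is extended by zero to $\mathbb Z$. Write $u$ as the sum of its restrictions $u_{(\ell)}$ to the boxes. At most two restrictions contribute to any difference $u_i-u_j$, so $q(u)\le2\sum_\ell q(u_{(\ell)})$. Lemma 1(i) now gives
$$\operatorname{Var}F_Y^2(s)\le C(s/N)\,E(Y^TAY)^2. \tag{5}$$

*Step 2: fourth moments in one box.* Put $\kappa=\max(0,2-1/g)<1$, so that $g(2-\kappa)\le1$. Hölder's inequality and the bounded moments of $R_t$ give
$$ER_t^4\le C\sigma^{2\kappa}\le Cs\,(\sigma^2+s^{-g})^2.$$
Let $u$ be one of the vectors in (4), and set
$$S=u\cdot R,\qquad V=\sum_iu_i^2R_i^2,\qquad Z=s(\sigma^2+s^{-g}).$$
Lemma 1(i) gives $ES^2\le CZ$ and $EV^2\le C(s^2\sigma^4+sER_1^4)\le CZ^2$. Apply Lemma 1(ii) with $\Phi=S^2$ and $\Phi_i=(S-u_iR_i)^2$ to obtain
$$ES^4\le(ES^2)^2+CE(S^2V)+CsER_1^4\le CZ^2+CZ(ES^4)^{1/2}.$$
Hence $\|S\|_4^2\le CZ\le C(\sigma^2s+s^{2\alpha})$. Since $u\cdot X$ is Gaussian, $\|u\cdot X\|_4^2=\sqrt3\,E(u\cdot X)^2$. By (4) and Lemma 2,
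$$\|Y^TAY\|_2\le\frac2s\sum_t\big(\|u^t\cdot X\|_4^2+\|u^t\cdot R\|_4^2\big)\le C(s^{2\alpha}+\sigma^2s).$$
Substitute this in (5). ∎

The same variance argument applies to $X$, with $R=0$. Therefore, when $s\to\infty$ and $s/N\to0$,
$$F_Y(s)/F_X(s)\to1\ \text{in probability}\quad\Longleftrightarrow\quad n/s^{1/2-\alpha}\to\infty. \tag{6}$$
For $\alpha<1/2$, the crossover to uncorrelated behavior thus occurs at $s\asymp n^{2/(1-2\alpha)}$, with constants depending also on $\alpha$. No fixed number of clusters is adequate for ordinary DFA at all scales.

*(B) Corrected DFA*

The excess in Proposition 1 can be estimated and subtracted. We invert $G$ lag by lag, as in the Van Vleck correction for clipped noise [18].

For $k\ge1$, let $\hat r_k=(N-k)^{-1}\sum_tY_tY_{t+k}$. Truncate it to $[-G(1),G(1)]$ and apply $G^{-1}$ to obtain $\hat\rho_k=\hat\rho_{-k}$. Put $\hat\rho_0=1$ and $w_s(k)=\sum_iA_{i,i+k}$, and define
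$$\hat F^2(s)=F_Y^2(s)-\sum_{|k|<s}w_s(k)H(\hat\rho_k),\qquad\hat\alpha_s=\frac12\log_2\frac{\hat F^2(2s)}{\hat F^2(s)}.$$
We truncate $\hat\alpha_s$ to $[0,1]$, and set it to zero if either corrected value is nonpositive.

**Proposition 2.** *For $f\in\mathcal F$, $n\ge2$ and $s_0\le s\le N/4$,*
$$E|\hat\alpha_s-\alpha|\le C\Big[s^{-\beta}+\Big(1+\frac{s^{1-2\alpha}}{n^2}\Big)\sqrt{s/N}\Big]. \tag{7}$$

*Proof.* Let $1\le k\le N/2$. Each sample occurs in at most two terms of $\hat r_k$, so Lemma 1(ii) gives $\operatorname{Var}\hat r_k\le C/N$. Since $G^{-1}$ is 1-Lipschitz, $\Delta_k=|\hat\rho_k-\rho_k|$ satisfies $E\Delta_k^2\le C/N$. Moreover,
$$|H(\hat\rho_k)-H(\rho_k)|\le C\sigma^2\big(|\rho_k|\Delta_k+\Delta_k^2\big).$$
For $\Delta_k$ below a small constant this is Taylor's formula: $|\rho_k|$ is bounded away from 1, $H'(0)=0$, and $|H''|\le C\sigma^2$ on a fixed compact subinterval of $(-1,1)$. For larger $\Delta_k$ it follows from $|H|\le\sigma^2$.

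The matrix $A$ is positive semidefinite, so $|w_s(k)|\le\operatorname{tr}A\le Cs$. Also $\sum_{|k|<s}|\rho_k|\le C\sqrt s$. Hence
$$E\Big|\sum_{|k|<s}w_s(k)\big(H(\hat\rho_k)-H(\rho_k)\big)\Big|\le C\sigma^2s\sqrt{s/N}.$$
By (3), $EF_Y^2(s)=EF_X^2(s)+\sum_kw_s(k)H(\rho_k)$. Proposition 1 and Lemma 2 now show that $E|\hat F^2(s)/(c_fs^{2\alpha})-1|$ is bounded by the right side of (7). The same holds at scale $2s$.

Finally, $|\hat\alpha_s-\alpha|$ is at most a constant times the sum of these two relative errors. If both are below $1/2$, this follows from the Lipschitz property of the logarithm. Otherwise it follows from $|\hat\alpha_s-\alpha|\le1$. ∎

Take $s=\lfloor s_*\rfloor$. Then $s^{2\beta+1}\le N$ and $s^{2\beta+1+2g}\le n^4N$, so (7) is at most $Cs_*^{-\beta}$. This proves the upper bound in Theorem 1.

*(C) Information retained after coarse-graining*

Unquantized anti-correlated data are very sensitive to changes in the low-frequency spectrum, because $K$ has large eigenvalues. The next theorem shows that every quantizer limits this sensitivity. It does not assume stationarity, and it involves only the diagonal of $K$.

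**Theorem 2.** *Let $X$ be a centred Gaussian vector whose correlation matrix $\Sigma$ satisfies (2). Quantize each coordinate to at most $n$ levels. Let $\Gamma$ be symmetric with zero diagonal. For the family of covariances $\Sigma+\theta\Gamma$, the Fisher information of the quantized vector at $\theta=0$ satisfies*
$$\mathcal I\le C\,n^4\,\|\Gamma\|_F^2,\qquad\|\Gamma\|_F^2=\sum_{i,j}\Gamma_{ij}^2,$$
*where $C$ depends only on $\Lambda$ and $J$.*

For comparison, adding independent white Gaussian noise of variance $\tau$ gives information at most $\|\Gamma\|_F^2/(2\tau^2)$. Quantization obeys the same bound with $\tau\asymp n^{-2}$, although its error is a deterministic function of the signal.

*Proof.* Constants in this proof depend only on $\Lambda$ and $J$. We construct a random variable of small variance which has the same integral as the Gaussian score over every quantization cell.

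*Step 1: auxiliary functions.* Let $T_i$ be the set of thresholds for coordinate $i$. Choose a smooth $\chi_i:\mathbb R\to[0,1]$ which vanishes on $T_i$, equals 1 at distance at least $1/n$ from $T_i$, and has $|\chi_i'|\le Cn$. It can be obtained by mollifying the indicator of $\{\operatorname{dist}(x,T_i)\ge1/(2n)\}$. Then $E\chi_i(X_i)\ge1-2/\sqrt{2\pi}>1/5$. The function $\phi_i=1-\chi_i/E\chi_i(X_i)$, always evaluated at coordinate $i$, satisfies
$$\phi_i=1\text{ on }T_i,\qquad E\phi_i=0,\qquad|\phi_i|\le4,\qquad|\phi_i'|\le Cn.$$

Put $c_{ij}=E\phi_i\phi_j$. By Lemma 1(i) this matrix has norm at most $16\Lambda$, which also bounds the Euclidean norm of each row. Hence, for every $i$ and every real vector $z$,
$$E\Big(\sum_jz_j\big(\phi_j+\tfrac12c_{ij}\big)\Big)^2\le C|z|^2. \tag{8}$$
For $i\ne j$ define
$$\psi_{ij}=\phi_i\phi_j-c_{ij}+\tfrac12c_{ij}(\phi_i+\phi_j),\qquad U_{ij}=\Gamma_{ij}\psi_{ij},$$
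and set $U_{ii}=0$. Then $E\psi_{ij}=0$, while $\psi_{ij}=1$ whenever $x_i\in T_i$ and $x_j\in T_j$.

*Step 2: a substitute for the score.* Let $p$ be the density of $X$, and let a dot denote $d/d\theta$ at zero. The Gaussian heat equation [19] reads $\dot p=\frac12\sum_{i\ne j}\Gamma_{ij}\partial_i\partial_jp$.

A quantization cell $\mathcal C$ is a product of intervals. Integrating in $x_i$ and $x_j$ shows that $\int_{\mathcal C}\partial_i\partial_jp$ involves only the values of $p$ at points with $x_i\in T_i$ and $x_j\in T_j$. Infinite endpoints contribute nothing. The integral is therefore unchanged when $p$ is replaced by $\psi_{ij}p$, and
$$\dot P(\mathcal C)=E[W1_{\mathcal C}],\qquad W=\frac1{2p}\sum_{i,j}\partial_i\partial_j(U_{ij}p).$$
By the Cauchy–Schwarz inequality, $\mathcal I=\sum_{\mathcal C}\dot P(\mathcal C)^2/P(\mathcal C)\le EW^2$.

The adjoint of $\partial_i$ in $L^2(p)$ is $\partial_i^*=-\partial_i+(Kx)_i$, and $2W=\sum\partial_i^*\partial_j^*U_{ij}$. The relation $\partial_i\partial_k^*-\partial_k^*\partial_i=K_{ik}$ and the symmetry of $U$ give the standard identity for a double Gaussian divergence,
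$$4EW^2=2E_0+4E_1+E_2.$$
Here, with sums over all $i,j,k,l$,
$$E_0=\sum K_{ik}K_{jl}\,E[U_{ij}U_{kl}],\qquad E_1=\sum K_{ik}\,E[\partial_lU_{ij}\,\partial_jU_{kl}],$$
$$E_2=\sum E[\partial_k\partial_lU_{ij}\,\partial_i\partial_jU_{kl}].$$

*Step 3: the three terms.* Let $\xi,\eta$ be independent $N(0,K)$ vectors, independent of $X$. Their coordinates have variance at most $J$.

For the first term, $E_0=E(\xi^TU\eta)^2$. Fix $\xi,\eta$ and put $z_{ij}=\frac12\Gamma_{ij}(\xi_i\eta_j+\xi_j\eta_i)$. Then $\xi^TU\eta=\sum_{i\ne j}z_{ij}\psi_{ij}$ has mean zero. The terms containing $X_i$ add up to $2\phi_i\sum_jz_{ij}(\phi_j+\frac12c_{ij})$. Lemma 1(ii) and (8) therefore bound its second moment by $C\sum z_{ij}^2$. (A related variance bound for quadratic forms appears in [11].) Since $Ez_{ij}^2\le J^2\Gamma_{ij}^2$, we obtain $E_0\le C\|\Gamma\|_F^2$.

In $E_1$, a term vanishes unless $l=j$ or $(k,l)=(j,i)$. Thus
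$$E_1=\sum_jE\Big(\sum_i\xi_i\,\partial_jU_{ij}\Big)^2+\sum_{i\ne j}K_{ij}\,E[\partial_iU_{ij}\,\partial_jU_{ij}],$$
where $\partial_jU_{ij}=\Gamma_{ij}\phi_j'(\phi_i+\frac12c_{ij})$. In the first sum, use $|\phi_j'|\le Cn$ and then (8), conditionally on $\xi$. In the second, use $|K_{ij}|\le J$. This gives $|E_1|\le Cn^2\|\Gamma\|_F^2$.

In $E_2$, only terms with $\{k,l\}=\{i,j\}$ survive. Hence $E_2=2\sum\Gamma_{ij}^2E(\phi_i'\phi_j')^2\le Cn^4\|\Gamma\|_F^2$. ∎

*(D) Lower bound for every estimator*

We use two spectra whose exponents differ only below a small frequency, as in [6, 7]. Put $h=1/s_*$ and $\varepsilon=\zeta h^\beta$, where $\zeta\le\min(1/4,b-a)$ is a small constant. Define
$$f_0=c_0|\lambda|^g,\qquad m=\max(1,h/|\lambda|)^\varepsilon-1,\qquad\mu=\langle f_0m\rangle,\qquad f_1=f_0\,\frac{1+m}{1+\mu},$$
where $c_0=(1+g)\pi^{-g}\in[2/\pi,1]$. Both spectra give unit variance, and their exponents are $a$ and $a+\varepsilon/2$.

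The function $m$ vanishes for $|\lambda|\ge h$. Elsewhere it lies between 0 and $\varepsilon(h/|\lambda|)^{1/4}\log(h/|\lambda|)$. Therefore $\mu\le C\varepsilon h^{1+g}$, and
$$\langle(f_1/f_0-1)^2\rangle\le C\varepsilon^2h,\qquad\langle(f_1-f_0)^2\rangle\le C\varepsilon^2h^{1+2g}. \tag{9}$$

The factor $L$ belonging to $f_1$ is $L_1=c_0\max(h,|\lambda|)^\varepsilon/(1+\mu)$. It tends to $c_0$ as $\zeta\to0$, uniformly in $h$ and $\lambda$. Also
$$0\le L_1(\lambda)-L_1(0)\le\pi\varepsilon\log_+(|\lambda|/h)\le(\pi\zeta/\beta)|\lambda|^\beta.$$
For small $\zeta$ we thus have $f_0,f_1\in\mathcal F$ and $f_1\ge f_0/2$.

Let $f_\theta=(1-\theta)f_0+\theta f_1$ for $0\le\theta\le1$. Its correlation matrix $\Sigma_0+\theta\Gamma$ satisfies (2) uniformly, and $\Gamma$ has zero diagonal. We bound the Fisher information $\mathcal I(\theta)$ of the quantized record in two ways.

First, Parseval's identity gives $\|\Gamma\|_F^2\le N\langle(f_1-f_0)^2\rangle$. By Theorem 2 and (9),
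$$\mathcal I(\theta)\le Cn^4N\varepsilon^2h^{1+2g}. \tag{10}$$

Second, $\mathcal I(\theta)$ is at most the information of the unquantized record, which is $\frac12\operatorname{tr}(K_\theta\Gamma K_\theta\Gamma)$. Since $K_\theta\le2K_0$, this is at most $2\operatorname{tr}(K_0\Gamma K_0\Gamma)$. Let $q_1,\dots,q_N$ be an orthonormal basis of $\operatorname{span}\{e^{it\lambda}:1\le t\le N\}$ in $L^2(f_0\,d\lambda/2\pi)$. Bessel's inequality gives
$$\operatorname{tr}(K_0\Gamma K_0\Gamma)=\sum_{k,l}\big|\langle(f_1-f_0)q_k\bar q_l\rangle\big|^2\le\Big\langle(f_1/f_0-1)^2f_0\sum_k|q_k|^2\Big\rangle.$$

Now $\sum_k|q_k(\lambda)|^2=v^*K_0v$ with $v_t=e^{-it\lambda}$. The function $\nu\mapsto|\hat v(\nu)|^2$ is $N$ times a Fejér kernel centred at $\lambda$. It has mean $N$, and it is at most $CN/|\lambda|$ on $|\nu|<|\lambda|/2$. Splitting the integral in (1) at $|\nu|=|\lambda|/2$ yields $v^*K_0v\le CN|\lambda|^{-g}$. Hence, by (9),
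$$\mathcal I(\theta)\le CN\varepsilon^2h. \tag{11}$$

By the definition of $s_*$, bounds (10) and (11) give
$$\mathcal I(\theta)\le C\zeta^2\min\{Nh^{2\beta+1},\ n^4Nh^{2\beta+1+2g}\}=C\zeta^2,$$
with $C$ independent of $\zeta$. Fix $\zeta$ so that this is at most 1. The laws $P_0,P_1$ of the quantized record then satisfy
$$\sum_{\mathcal C}|P_1(\mathcal C)-P_0(\mathcal C)|\le\int_0^1\sqrt{\mathcal I(\theta)}\,d\theta\le1.$$
For every estimator it follows that
$$E_{f_0}|\hat\alpha-a|+E_{f_1}|\hat\alpha-a-\varepsilon/2|\ge\frac\varepsilon2\sum_{\mathcal C}\min\{P_0(\mathcal C),P_1(\mathcal C)\}\ge\frac\varepsilon4.$$
Since $\varepsilon=\zeta s_*^{-\beta}$, Theorem 1 is proved. ∎

The last inequality holds for every choice of thresholds. By conditioning, it also covers any dither independent of the signal, even when the dither is known to the estimator.

## 4. Discussion

The resolution that is required depends on the purpose. For ordinary DFA to reproduce the fluctuation function at scale $s$, the number of k-means levels must be large compared with $s^{1/2-\alpha}$, by (6). For consistent estimation of the exponent, two levels suffice once DFA is corrected. To attain the rate $N^{-\beta/(2\beta+1)}$ of unquantized data, of the order of $N^{(1-2a)/(4\beta+2)}$ levels are needed. No choice of thresholds or estimator can reduce this order.

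As an example, take $a=0.2$, the anti-correlated case of [2], and $\beta=2$. The optimal error is of order $N^{-10/31}$ with one bit and $N^{-2/5}$ at full precision. The latter rate is reached at $n\asymp N^{0.06}$. For uncorrelated noise, the factor $1+s^{1-2\alpha}/n^2$ in (7) is bounded, which agrees with the observation in [2] that a binary partition suffices. We have not evaluated the constants, so the theorem does not predict a particular cluster count at a given record length.

The lower bound concerns the usual setting of DFA, in which a power law is assumed only at low frequencies. In a fully specified model, such as exact fractional Gaussian noise, the exponent can instead be read from the lag-one correlation.

Our analysis assumes standardized Gaussian data, and the choice of $s_*$ uses $a$ and $\beta$. The k-means levels are those of the population distribution. Thresholds fitted to the same record and quantizers with feedback are not covered. Nor do we determine the optimal rate for $\alpha>1/2$, where the exponent survives rounding [5] but the spectral density is unbounded.
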